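# Sketch Recycling in Randomized Pivoting and its Applications to QR and CUR Factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized pivoting is a class of fast algorithms for computing rank-revealing factorizations of large matrices. Given an $n\times n$ matrix $\mathbf A$, these algorithms draw one Gaussian matrix $\mathbf\Omega$ with $\ell\ll n$ rows, select pivots greedily from $\mathbf\Omega\mathbf A$, and recycle this sketch throughout the factorization. The residuals then depend on $\mathbf\Omega$, and the effect of this dependence on the pivots has remained unresolved. We show that recycling can fail exponentially. For every block size, and for oversampling ranging from nearly logarithmic to linear in $n$, we construct a fixed matrix on which the pivots and the low-rank approximation are, with high probability, suboptimal by a factor exponential in $n/\ell$. The sketched error estimate is too small by a similar factor. This disproves the reliability theorem of Xiao, Gu and Langou (2017) for randomized column-pivoted QR. The exponent $n/\ell$ is sharp for the error estimate, and is sharp for the pivots when the oversampling is at least the block size. We then show that a rejection step makes the pivots nearly independent of the sketch. For column-pivoted QR this gives near-greedy pivots on every input, using logarithmic oversampling and $(4/3+o(1))n^3$ flops. We obtain similar guarantees for LU and CUR factorizations.

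## 1 Introduction

Pivoted factorizations are basic tools for rank detection, least squares, column subset selection and low-rank approximation. The classical example is QR with column pivoting (QRCP; Businger and Golub, 1965), which repeatedly selects the residual column of largest norm and projects it out of the other columns. Each selection requires a pass over the trailing matrix, so QRCP is much slower than unpivoted QR on large inputs.

Randomized pivoting removes this bottleneck by selecting a block of pivots from a small sketch of the residual. Duersch and Gu (2017) and Martinsson et al. (2017) observed that the sketch can be updated after each block instead of being redrawn. Their algorithms, RQRCP and HQRRP, have the same leading cost as unpivoted QR and are often an order of magnitude faster than QRCP. Recycled sketches are also used in Gaussian elimination with randomized complete pivoting (Melgaard and Gu, 2015) and in IterativeCUR (Pritchard et al., 2025), where the sketch also supplies the stopping criterion. See Epperly et al. (2026) for a survey.

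The usual justification for these methods is that a Gaussian sketch preserves the norms of any moderate number of fixed vectors. The residual columns are not fixed, however, because the earlier pivots were selected using the same sketch. Xiao et al. (2017) stated that RQRCP nevertheless selects near-greedy pivots on every matrix, but their argument treats the sketch as Gaussian after conditioning on the pivots. Duersch and Gu (2020) and Pritchard et al. (2025) discuss the dependence and report good performance in experiments. Divan and Gilles (2026) note that small recycled sketches lie outside their analysis and likely require new ideas.

In this paper we determine whether recycling is safe in the worst case. For greedy selection it is not, and the worst-case distortion of the sketch is $\exp\{\Theta(n/\ell)\}$. It becomes safe if the sketch only proposes pivots and each proposal is checked against one exact column norm. All results are for exact arithmetic.

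### 1.1 Notation

We write $[n]=\{1,\dots,n\}$, and $\mathbf e_i$ for the $i$th standard basis vector. The Euclidean and spectral norms are denoted by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_{\mathrm F}$, and the $k$th largest singular value by $\sigma_k(\cdot)$. A Gaussian vector or matrix has iid $\mathcal N(0,1)$ entries, and $\chi_\nu$ denotes the norm of a Gaussian vector in $\mathbb R^\nu$. Logarithms are natural. Ties are broken by the smallest index.

### 1.2 Randomized pivoting

Let $\mathbf A\in\mathbb R^{m\times n}$ and $k\le\operatorname{rk}(\mathbf A)$. Set $\mathbf A^{(0)}=\mathbf A$, and write $\mathbf a_j^{(t)}$ for the $j$th column of the residual $\mathbf A^{(t)}$. Eliminating a pivot column $\mathbf a=\mathbf a^{(t-1)}_{j_t}$ gives
$$
\mathbf A^{(t)}=(\mathbf I-\mathbf a\mathbf w^\top)\mathbf A^{(t-1)},\qquad
\mathbf w=\begin{cases}\mathbf a/\|\mathbf a\|^2&\text{(QR)},\\ \mathbf e_i/a_i,\ \ i=\arg\max_{i'}|a_{i'}|&\text{(LU)}.\end{cases}\tag{1.1}
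$$
The residual depends only on the set $J$ of pivot columns and, for LU, the set $I$ of pivot rows. For LU it is the error $\mathbf A-\mathbf A_{:,J}\mathbf A_{I,J}^{-1}\mathbf A_{I,:}$ of the CUR approximation.

Fix a block size $b\ge1$ and an oversampling parameter $p\ge0$. Let $\ell=b+p$ and let $\mathbf\Omega\in\mathbb R^{\ell\times m}$ be Gaussian. The block containing step $t$ begins after step $t_0=b\lfloor(t-1)/b\rfloor$. Let $\mathcal S_t$ be the span of columns $j_{t_0+1},\dots,j_{t-1}$ of $\mathbf A^{(t_0)}$. The *exact* and *sketched scores* of column $j$ are
$$
d_{tj}=\operatorname{dist}\bigl(\mathbf a_j^{(t_0)},\mathcal S_t\bigr),\qquad
\hat d_{tj}=\operatorname{dist}\bigl(\mathbf\Omega\mathbf a_j^{(t_0)},\mathbf\Omega\mathcal S_t\bigr).
$$
For QR we have $d_{tj}=\|\mathbf a_j^{(t-1)}\|$. For LU the same holds at the first step of each block. We also write $\nu_t=\ell-(t-1-t_0)\ge p+1$.

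> **Algorithm 1 (Greedy pivoting with a recycled sketch).**
> 1. Draw $\mathbf\Omega$ and form $\mathbf\Omega\mathbf A$.
> 2. For $t=1,\dots,k$, select $j_t=\arg\max_j\hat d_{tj}$. Within a block, this is QRCP applied to $\mathbf\Omega\mathbf A^{(t_0)}$.
> 3. At the end of each block, eliminate its pivots using Eq. (1.1) and update the sketch to $\mathbf\Omega\mathbf A^{(t)}$.

We measure the quality of the pivots and of the sketched error estimate by
$$
\rho_k=\max_{t\le k}\frac{\max_jd_{tj}}{d_{tj_t}},\qquad
E_t=\frac{\|\mathbf\Omega\mathbf A^{(t)}\|_{\mathrm F}}{\sqrt\ell\,\|\mathbf A^{(t)}\|_{\mathrm F}},
$$
with $E_t=1$ if $\mathbf A^{(t)}=\mathbf 0$. Classical QRCP has $\rho_k=1$.

**Remark 1.** The QR version of Algorithm 1 is RQRCP. The published update formulas produce $\mathbf\Omega\mathbf A^{(t)}$ up to a left orthogonal factor, which does not affect the scores (Xiao et al., 2017, Section III-B). HQRRP may also reorder the pivots within a block, which leaves the residual at the end of the block unchanged. The LU version with $b=1$ is the basic form of randomized complete pivoting. For general $b$ it is IterativeCUR with QRCP as the column selection routine and partial pivoting as the row selection routine.

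## 2 Theoretical results

We first present lower and upper bounds for Algorithm 1. Every theorem in this section holds for both elimination rules in Eq. (1.1).

**Theorem 1.** *There are absolute constants $c,C_0>0$ with the following property. Suppose*
$$
n\ge C_0\ell,\qquad p\ge C_0\min\{\ell/b,\ \log(3\ell)\}^2\log n,\tag{2.1}
$$
*and let $\Phi=\frac1{14}(p/\ell)^{1/2}e^{cn/\ell}$. Then there are an explicit matrix $\mathbf A\in\mathbb R^{n\times n}$ and a multiple $N<n/2$ of $b$, depending only on $(n,b,p)$, such that $\operatorname{rk}(\mathbf A)=N+1$ and Algorithm 1 satisfies*
$$
\rho_N\ge\Phi,\qquad\|\mathbf A^{(N)}\|\ge\Phi\,\sigma_{N+1}(\mathbf A),\qquad E_N\le2e^{-cn/\ell}\tag{2.2}
$$
*with probability at least $1-n^{-2}$. If $\Phi\ge1$, then classical QRCP applied to the same matrix satisfies $\|\mathbf A^{(N)}\|\le\sqrt n\,\sigma_{N+1}(\mathbf A)$.*

**Theorem 2.** *For every $\mathbf A\in\mathbb R^{n\times n}$ and all $b,p,k$, Algorithm 1 satisfies*
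$$
\log\rho_k\le1+\frac{6n}{p+1},\qquad|\log E_t|\le\frac12+\frac{3n}\ell\quad\text{for all multiples }t\le k\text{ of }b,
$$
*with probability at least $1-2e^{-n/2}$.*

**Remark 2 (Technical ideas behind the lower bound).** The matrix consists of a target column proportional to a unit vector $\mathbf x$, together with scaled pairs of columns $\mathbf f_u\pm\tau\mathbf x$. The $\mathbf f_u$ are orthonormal and orthogonal to $\mathbf x$. The two columns of a pair have equal norms, so the sketch decides between them. For $b=1$ it selects the sign $z=\operatorname{sign}\langle\mathbf\Omega\mathbf f_u,\mathbf\Omega\mathbf x\rangle$. Elimination then changes the direction of the target to $\mathbf x-z\tau\mathbf f_u$, which is a descent step for $\|\mathbf\Omega\mathbf x\|$. The algorithm thus moves the target towards the kernel of its own sketch.

The main difficulty is that the order of the pairs also depends on $\mathbf\Omega$, and that the comparisons within a block use random projections. We control the scores by a leave-one-out argument. For large blocks we show that the map from the Gaussian vectors to the selected columns is an injective piecewise translation. A change of measure then reduces the problem to QRCP of a Gaussian matrix, whose orthogonal and triangular factors are independent.

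**Remark 3 (Illustrations of the rates).** The second condition in Eq. (2.1) holds when $b\ge p\ge4C_0\log n$. It holds for every $b$ once $p\ge C\log n\,(\log\log n)^2$ for a large constant $C$. Under Eq. (2.1), the worst-case value of $\max_t|\log E_t|$ over block boundaries is of order $n/\ell$. The same holds for $\log\rho_k$ when $p\ge b$, so in this regime the pivot ratio is bounded on all inputs only when $\ell$ is proportional to $n$. Our constants are far from optimal, and Theorem 1 does not conflict with the good behavior observed on typical inputs.

### 2.1 Guarantees for verified pivoting

We now change only the selection step. For $\beta\ge1$, the *ideal rule* selects column $j$ at step $t$ with probability
$$
\pi_{tj}=d_{tj}^\beta\Big/\sum_{j'}d_{tj'}^\beta .
$$
This rule does not involve $\mathbf\Omega$ and is nearly greedy for large $\beta$, but it requires all the exact scores. Algorithm 2 simulates it with few of them.

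> **Algorithm 2 (Verified pivoting).** Given $\beta\ge1$ and $\Lambda>1$, run Algorithm 1 with step 2 replaced by the following.
> 1. Propose a column $j$ with probability proportional to $\hat d_{tj}^{\,\beta}$.
> 2. Compute the exact score $d_{tj}$ of this column.
> 3. Set $j_t=j$ with probability $\min\{1,\ \Lambda^{-1}(\sqrt{\nu_t}\,d_{tj}/\hat d_{tj})^\beta\}$. Otherwise propose again.

**Theorem 3.** *Let $\mathbf A\in\mathbb R^{m\times n}$, $\delta\in(0,1)$ and $0<\log\Lambda\le\beta$. Suppose*
$$
p\ge64\Bigl(\frac\beta{\log\Lambda}\Bigr)^2\log\frac{16k\Lambda}\delta.\tag{2.3}
$$
*Then the law of $(\mathbf\Omega,j_1,\dots,j_k)$ under Algorithm 2 is within total variation distance $\delta/4$ of the law in which the pivots follow the ideal rule independently of $\mathbf\Omega$. Furthermore, with probability at least $1-\delta$, the total number of proposals is at most $\lceil3\Lambda^2\{2k+8\log(4/\delta)\}\rceil$.*

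**Corollary 1.** *Let $\varepsilon,\alpha\in(0,1]$, $\delta\in(0,1)$ and $D=\log(16nk/\delta)$. Run Algorithm 2 with*
$$
\beta=D/\varepsilon,\qquad\Lambda=e^{\alpha D},\qquad p\ge128D/(\alpha\varepsilon)^2 .
$$
*Then, with probability at least $1-2\delta$, we have $\rho_k\le e^\varepsilon$, we have $|E_t-1|\le\varepsilon/4$ for all multiples $t\le k$ of $b$, and the number of proposals is $O(e^{2\alpha D}\{k+\log(1/\delta)\})$.*

The parameter $\alpha$ trades sketch size against verification. A constant $\alpha$ gives logarithmic oversampling. The choice $\alpha=1/D$ allows $p=O(\varepsilon^{-2}D^3)$ with only $O(k+\log(1/\delta))$ proposals.

### 2.2 Comparison with existing results

Theorem 2 of Xiao et al. (2017) asserts that, for every matrix and all $\varepsilon,\Delta\in(0,1)$, RQRCP satisfies
$$
\mathbb P\Bigl(\rho_k\le\sqrt{\tfrac{1+\varepsilon}{1-\varepsilon}}\Bigr)\ge1-\Delta
\quad\text{whenever}\quad
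p\ge\Bigl\lceil\frac4{\varepsilon^2-\varepsilon^3}\log\frac{2nk}\Delta\Bigr\rceil-1.\tag{2.4}
$$
Fix $\varepsilon$ and $\Delta$, and take $b=p=\lceil C\log n\rceil$ with $C$ large. For large $n$ both Eq. (2.1) and the condition in Eq. (2.4) hold, while Theorem 1 gives $\rho_N\ge\exp\{\Omega(n/\log n)\}$ with probability tending to one. Hence Eq. (2.4) is false. Its proof uses that the transformed sketching matrix is Gaussian for each fixed permutation. This is true, but it does not remain true conditionally on the event that the algorithm selects that permutation.

Rank-revealing guarantees are available when the sketch embeds the whole range of $\mathbf A$ (Grigori and Xue, 2025). This requires $\ell\ge\operatorname{rk}(\mathbf A)$, and Theorem 1 shows that for $p\ge b$ the greedy rule needs a sketch of this order in the worst case. Divan and Gilles (2026) analyze sketch-based randomly pivoted LU without small recycled sketches. Theorem 3 allows one small sketch to be used for all steps.

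Adaptive attacks on linear sketches go back to Hardt and Woodruff (2013); see Ahmadian et al. (2025) and Cohen and Stemmer (2026) for sharp query bounds. Our pairs of columns are related to the attack of Cherapanamjeri and Nelson (2020), which accumulates signs obtained by comparing sketched distances to two opposite points. Greedy signs with decreasing step sizes are used by Bogdanov et al. (2025) to find near-kernel vectors of a known Gaussian matrix. In those works the adversary sees the sketching matrix or the answers computed from it. In Theorem 1 the input is fixed before $\mathbf\Omega$ is drawn, and the factorization itself carries out the attack.

The ingredients of Algorithm 2 also have precedents. The ideal rule is the exponential mechanism of McSherry and Talwar (2007) applied to the log-scores. Epperly et al. (2024) and Gilles and Wilber (2026) use rejection sampling to accelerate random pivoting. Checking the proposals of a sketch in order to conceal its randomness is a known device in dynamic algorithms (Gao et al., 2021). Theorem 3 applies these ideas to a recycled sketch with arbitrary block size.

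## 3 Applications to matrix factorizations

### 3.1 Column-pivoted QR

Verified pivoting attains the guarantee intended in Eq. (2.4), with oversampling of the same order and no change in the leading cost.

**Corollary 2.** *Fix $\varepsilon\in(0,1]$, let $\mathbf A\in\mathbb R^{n\times n}$, and let $b\le\sqrt n$. Algorithm 2, with suitable $\beta$, $\Lambda$ and $p=O(\varepsilon^{-2}\log n)$, computes a factorization $\mathbf A\mathbf\Pi=\mathbf Q\mathbf R$, with $\mathbf Q$ in Householder form, using one update of the trailing matrix per block. With probability at least $1-2/n$, it uses at most $(4/3+o(1))n^3$ flops and*
$$
|R_{tt}|\ge e^{-\varepsilon}\Bigl(\sum_{i\ge t}R_{ij}^2\Bigr)^{1/2}\qquad\text{for all }t<j .
$$

### 3.2 LU and CUR factorizations

The stopping criterion of IterativeCUR uses $\|\mathbf\Omega\mathbf A^{(t)}\|_{\mathrm F}$ to estimate the error. By Theorem 1, this estimate can be exponentially too small when the columns are selected by QRCP. Verification makes the estimate reliable without forming the residual matrix.

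**Corollary 3.** *Let $\mathbf A\in\mathbb R^{m\times n}$, $\varepsilon\in(0,1]$ and $\delta\in(0,1)$. With $b=1$, suitable $\beta$ and $\Lambda$, and $\ell=O(\varepsilon^{-2}\log^3(16nk/\delta))$, the LU version of Algorithm 2 has the following properties with probability at least $1-2\delta$.*

1. *Each pivot column has at least $e^{-\varepsilon}$ times the largest residual column norm.*
2. *We have $|E_t-1|\le\varepsilon/4$ for every $t\le k$, and hence at any data-dependent stopping time.*
3. *The total cost is $\ell$ products with $\mathbf A^\top$ and $O((m+n)k(k+\ell))$ further flops.*

**Remark 4.** The proof of Theorem 3 is unchanged if the pivot row is drawn at random from a distribution determined by the pivot column. Take $b=1$, $\beta=2$, and row probabilities proportional to $a_i^2$. The ideal rule is then the randomly pivoted LU of Gilles and Wilber (2026). Probability bounds for that method therefore transfer to the verified version with an additive loss of $\delta/4$.

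# Supplementary File

Section S1 discusses future directions. Sections S2 and S3 contain the proofs.

## S1 Future directions

Theorem 1 does not cover oversampling below the threshold in Eq. (2.1), and in particular the constant values of $p$ that are common in software. It also does not cover column selection by partially pivoted LU on the sketch, which is the default in IterativeCUR. When $p\ll b$, our bounds for $\log\rho_k$ leave a gap between $n/\ell$ and $n/p$. Finally, small pivots need not cause large element growth, and we make no claim about the growth factor of randomized complete pivoting.

## S2 Proofs for Section 2

### S2.1 Technical lemmas

**Lemma S1.** *Let $\boldsymbol\xi\in\mathbb R^\nu$ and $\mathbf G\in\mathbb R^{\ell\times W}$ be Gaussian, with $W\le\ell$, and let $x>0$.*

1. *If $f$ is $1$-Lipschitz, then $\mathbb E\exp\{\lambda(f(\boldsymbol\xi)-\mathbb Ef(\boldsymbol\xi))\}\le e^{\lambda^2/2}$ for all real $\lambda$. Consequently,*
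$$
\mathbb P(\chi_\nu>\sqrt\nu+x)\le e^{-x^2/2},\quad
\mathbb P(|\chi_\nu-\sqrt\nu|>1+x)\le2e^{-x^2/2},\quad
\mathbb P\Bigl(\sum_i|\xi_i|<\frac\nu2\Bigr)\le e^{-\nu/25}.
$$
2. *We have $\mathbb P(\chi_\nu^2\le x\nu)\le(ex)^{\nu/2}$.*
3. *Each of the bounds $\|\mathbf G\|\le\sqrt\ell+\sqrt W+x$ and $\sigma_W(\mathbf G)\ge\sqrt\ell-\sqrt W-x$ fails with probability at most $e^{-x^2/2}$.*

Part 1 is Gaussian concentration (Boucheron et al., 2013, Theorem 5.5), combined with $\sqrt\nu-1\le\mathbb E\chi_\nu\le\sqrt\nu$ and $\mathbb E|\xi_1|=\sqrt{2/\pi}$. Part 2 is the Chernoff bound. Part 3 is Theorem II.13 of Davidson and Szarek (2001).

Call a pivot sequence *admissible* if each pivot has a positive exact score.

**Lemma S2.** *For any fixed admissible $j_1,\dots,j_{t-1}$ and any $j$, the score $\hat d_{tj}$ has the law of $d_{tj}\chi_{\nu_t}$.*

*Proof.* If $d_{tj}=0$ then $\hat d_{tj}=0$. Otherwise write $\mathbf a_j^{(t_0)}=\mathbf s+d_{tj}\mathbf n$, where $\mathbf s\in\mathcal S_t$ and $\mathbf n$ is a unit vector orthogonal to $\mathcal S_t$. The Gaussian vector $\mathbf\Omega\mathbf n$ is independent of the subspace $\mathbf\Omega\mathcal S_t$, which almost surely has codimension $\nu_t$. ∎

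There are finitely many pivot sequences, so both algorithms almost surely produce admissible ones.

### S2.2 Proof of Theorem 1

#### S2.2.1 Construction

Set $c_0=1/100$, $\eta=2^{-18}$ and $\theta=c_0^2/1600$. Define
$$
W_0=\frac{\theta\ell}{\log(3\ell)},\qquad W=b\max\{1,\lfloor W_0/b\rfloor\},\qquad\gamma=\frac{c_0\eta W}{4\ell},\qquad L=1+\sqrt{10\log n}.
$$
Then $\max\{b,W_0/2\}\le W\le\ell$, and Eq. (2.1) gives
$$
W\ge(W/\ell)^2p\ge\tfrac14C_0\theta^2\log n .
$$
By taking $C_0$ large, we may thus assume that $W/\log n$ exceeds any prescribed constant and that
$$
\gamma\sqrt p>2(L+1),\qquad\sqrt{\ell/2}-L-1\ge\sqrt\ell/2.\tag{S1}
$$

Let $K=\lfloor(n-1)/(2W)\rfloor$ and $N=KW$. We use $N$ pairs of columns, divided into $K$ *rounds* of $W$ pairs. Pair $u\in[N]$ belongs to round $r(u)=\lceil u/W\rceil$. For $r\ge1$ put
$$
s_r=(1-\gamma)^{r-1},\qquad M_r=2\sqrt\ell\,s_r,\qquad\tau_r=\eta M_r/\ell .
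$$
Note that $\sum_u\tau_{r(u)}^2\le4\eta^2W/(\ell\gamma)=16\eta/c_0\le1/2$. Define
$$
\mathbf f_u=\frac{\mathbf e_{2u-1}+\mathbf e_{2u}}{\sqrt2},\qquad
\mathbf x_0=\zeta\mathbf e_{2N+1}+\sum_{u=1}^N\tau_{r(u)}\frac{\mathbf e_{2u-1}-\mathbf e_{2u}}{\sqrt2},
$$
where $\zeta>0$ is chosen so that $\|\mathbf x_0\|=1$. The vectors $\mathbf x_0,\mathbf f_1,\dots,\mathbf f_N$ are orthonormal. The matrix $\mathbf A$ has the columns
$$
s_{r(u)}\bigl(\mathbf f_u+z\tau_{r(u)}\mathbf x_0\bigr),\qquad u\in[N],\ z\in\{-1,1\},
$$
and the *target* column $\kappa\mathbf x_0$, where $\kappa=\frac18\sqrt{p/\ell}$. Its remaining columns are zero.

**Lemma S3.** *Suppose the columns $(u,z_u)$, $u\in U$, taken from distinct pairs, have been eliminated in any order by either rule. Let $\mathbf T$ be the product of the elimination matrices in Eq. (1.1), and let*
$$
\mathbf x=\mathbf x_0-\sum_{u\in U}z_u\tau_{r(u)}\mathbf f_u .
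$$
*Then $\mathbf T\mathbf f_u=\mathbf f_u$ for $u\notin U$, $\mathbf T\mathbf x_0=\mathbf x/\|\mathbf x\|^2$, and $1\le\|\mathbf x\|^2\le3/2$.*

*Proof.* The norm bounds follow from orthonormality. For the other claims we use induction on $|U|$. Let $(u,z)$ be the next pivot, and write $\tau=\tau_{r(u)}$ and $\mu=\|\mathbf x\|^{-2}$. The matrix $\mathbf a\mathbf w^\top$ is unchanged by rescaling $\mathbf a$, so we may take $\mathbf a=\mathbf f_u+z\tau\mu\mathbf x$. We claim that
$$
\mathbf w^\top\mathbf x=\frac{z\tau}{1+\tau^2\mu},\qquad\mathbf w^\top\mathbf f_{u'}=0\quad\text{for }u'\notin U\cup\{u\}.
$$

For QR this follows from $\|\mathbf a\|^2=1+\tau^2\mu$, $\mathbf a^\top\mathbf x=z\tau$ and $\mathbf a^\top\mathbf f_{u'}=0$.

For LU, the entries of $\mathbf a$ in rows $2u-1$ and $2u$ are $(1+z\tau^2\mu)/\sqrt2$ and $(1-z\tau^2\mu)/\sqrt2$. All other entries have modulus at most $\tau<1/\sqrt2$. The pivot row is therefore $2u-1$ if $z=1$ and $2u$ if $z=-1$. In that row $\mathbf a$ equals $(1+\tau^2\mu)/\sqrt2$ and $\mathbf x$ equals $z\tau/\sqrt2$, which gives the claim.

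In both cases the unused vectors $\mathbf f_{u'}$ are fixed, and
$$
(\mathbf I-\mathbf a\mathbf w^\top)\mu\mathbf x=\frac{\mu(\mathbf x-z\tau\mathbf f_u)}{1+\tau^2\mu}=\frac{\mathbf x-z\tau\mathbf f_u}{\|\mathbf x-z\tau\mathbf f_u\|^2}.\qquad∎
$$

#### S2.2.2 A single round

We first study one round in isolation. Fix $0<M\le2\sqrt\ell$, let $\tau=\eta M/\ell$, and fix $\mathbf y\in\mathbb R^\ell$ with $\|\mathbf y\|\le M$. Fix numbers $\mu_1,\dots,\mu_W\in(0,1]$ that are constant on each block of $b$ steps. Let $\mathbf G=[\mathbf g_1,\dots,\mathbf g_W]\in\mathbb R^{\ell\times W}$ be Gaussian.

The *round process* selects each index $u\in[W]$ once, together with a sign $z_u$. At step $i$, set
$$
\mathbf y_i=\mathbf y-\tau\sum_{u\text{ selected in earlier blocks}}z_u\mathbf g_u,\qquad\mathbf v_i=\tau\mu_i\mathbf y_i .
$$
Let $\mathbf P_i$ project onto the orthogonal complement of the vectors $\mathbf g_u+z_u\mathbf v_i$ selected earlier in the current block. The process selects the unused index $u$ and the sign $z$ that maximize $\|\mathbf P_i(\mathbf g_u+z\mathbf v_i)\|$. Expanding the square shows that the selected sign satisfies
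$$
z_u\langle\mathbf g_u,\mathbf P_i\mathbf y_i\rangle\ge0.\tag{S2}
$$
The output of the process is $\mathbf y^+=\mathbf y-\tau\sum_uz_u\mathbf g_u$.

**Lemma S4.** *With probability at least $1-n^{-3}$ the following hold.*

1. *For all $i$, $\|\mathbf y_i\|\le2M$ and $\|\mathbf v_i\|\le1$.*
2. *For all $i$ and all $u$ not selected before step $i$, $\bigl|\|\mathbf P_i\mathbf g_u\|-\sqrt{\operatorname{rk}\mathbf P_i}\bigr|\le L$.*
3. *We have $\|\mathbf y^+\|\le(1-\gamma)M$.*

*Proof.* With probability at least $1-e^{-\ell/2}$ we have $\|\mathbf G\|\le3\sqrt\ell$. On this event,
$$
\|\mathbf y_i-\mathbf y\|\le3\eta M\sqrt{W/\ell}\le M,\qquad\|\mathbf v_i\|\le2\eta M^2/\ell\le8\eta\le1,\tag{S3}
$$
which proves part 1.

For part 2 we use a leave-one-out argument, as in the entrywise analysis of spectral methods (Abbe et al., 2020). Fix $u$ and run the process with $u$ removed. The resulting projections $\mathbf P_1^{(u)},\dots,\mathbf P_W^{(u)}$ are independent of $\mathbf g_u$. Moreover, $\mathbf P_i^{(u)}=\mathbf P_i$ whenever $u$ is not selected before step $i$. By Lemma S1 and a union bound, part 2 fails with probability at most $2W^2n^{-5}$.

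Let $\mathcal G$ be the event that $\|\mathbf G\|\le3\sqrt\ell$ and part 2 holds. In Sections S2.2.3 and S2.2.4 we show that
$$
\Gamma:=\sum_uz_u\langle\mathbf g_u,\mathbf y\rangle\ge c_0W(\|\mathbf y\|-M/2)\tag{S4}
$$
holds on $\mathcal G$, outside an event of probability at most $4e^{-\eta W}$. Given this, expanding $\|\mathbf y^+\|^2$ yields $\|\mathbf y^+\|^2\le\psi(\|\mathbf y\|)$, where
$$
\psi(x)=x^2-2c_0\tau W(x-M/2)+9\tau^2\ell W .
$$
Since $9\eta\le c_0/2$,
$$
\psi(M)=M^2\{1-(c_0\eta-9\eta^2)W/\ell\}\le(1-2\gamma)M^2 .
$$
Also $\psi(0)=M^2(c_0\eta+9\eta^2)W/\ell\le(1-2\gamma)M^2$. As $\psi$ is convex, $\|\mathbf y^+\|^2\le(1-\gamma)^2M^2$.

The total failure probability is at most $e^{-\ell/2}+2W^2n^{-5}+4e^{-\eta W}$, which is at most $n^{-3}$ for large $C_0$. It remains to prove Eq. (S4), and for this we may assume $\mathbf y\ne\mathbf 0$.

#### S2.2.3 Bounding $\Gamma$ when $b\le W_0$

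In this case $W\le W_0\le\ell/64$. By Lemma S1, outside an event of probability at most $3e^{-W/25}$,
$$
\sigma_W(\mathbf G)\ge\tfrac58\sqrt\ell,\qquad\|\mathbf G^\top\mathbf y\|\le2\sqrt W\|\mathbf y\|,\qquad\sum_u|\langle\mathbf g_u,\mathbf y\rangle|\ge\tfrac12W\|\mathbf y\|.\tag{S5}
$$
Assume Eq. (S5) and $\mathcal G$. Let $\mathbf H_i$ have as columns the vectors selected before step $i$ in the current block. It differs from a column submatrix of $\mathbf G$ by a matrix of norm at most $\sqrt W\|\mathbf v_i\|\le\sqrt W$. If $\mathbf H_i$ is nonempty, its smallest singular value is therefore at least $\sqrt\ell/2$, and $\|\mathbf H_i^\top\mathbf y\|\le3\sqrt WM$. Hence $\|(\mathbf I-\mathbf P_i)\mathbf y\|\le6M\sqrt{W/\ell}$ for every $i$.

Put $\boldsymbol\Delta_i=\mathbf P_i\mathbf y_i-\mathbf y$. Together with Eq. (S3), the last bound gives
$$
\|\boldsymbol\Delta_i\|\le\omega:=7M\sqrt{W/\ell}.
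$$
Let $u_i$ be the index selected at step $i$. By Eq. (S2),
$$
z_{u_i}\langle\mathbf g_{u_i},\mathbf y\rangle\ge|\langle\mathbf g_{u_i},\mathbf y\rangle|-2|\langle\mathbf g_{u_i},\boldsymbol\Delta_i\rangle|.\tag{S6}
$$

To bound the error terms, fix a deterministic order $u_1,\dots,u_W$ and deterministic signs, and define $\boldsymbol\Delta_i$ with these choices imposed. Then $\boldsymbol\Delta_i$ depends only on $\mathbf g_{u_1},\dots,\mathbf g_{u_{i-1}}$. Conditionally on these vectors, the variable
$$
Y_i=|\langle\mathbf g_{u_i},\boldsymbol\Delta_i\rangle|\,\mathbb 1\{\|\boldsymbol\Delta_i\|\le\omega\}
$$
has moment generating function at most $2e^{\lambda^2\omega^2/2}$. The Chernoff bound and $W\le W_0$ give
$$
\mathbb P\Bigl(\sum_iY_i>\frac{c_0MW}4\Bigr)\le2^W\exp\Bigl(-\frac{c_0^2\ell}{1568}\Bigr)\le\Bigl(\frac2{3\ell}\Bigr)^W .
$$
There are at most $(2W)^W$ choices of order and signs. Thus $\sum_iY_i\le c_0MW/4$ holds for all of them, outside an event of probability at most $(4W/(3\ell))^W\le e^{-W}$. Summing Eq. (S6) now gives $\Gamma\ge W\|\mathbf y\|/2-c_0MW/2$, which implies Eq. (S4).

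#### S2.2.4 Bounding $\Gamma$ when $b>W_0$

In this case $W=b$ and the round is a single block. Hence $\mathbf v_i=\mathbf v$ is a fixed positive multiple of $\mathbf y$, with $\|\mathbf v\|\le4\eta$. Write $\bar{\mathbf y}=\mathbf y/\|\mathbf y\|$. Let $\mathbf H=\mathbf G+\mathbf v\mathbf z^\top$ be the matrix of the selected vectors $\mathbf h_u=\mathbf g_u+z_u\mathbf v$.

**Step 1: recovering the signs.** For an $\ell\times b$ matrix $\mathbf H$, let $u_1,\dots,u_b$ be the order chosen by classical QRCP. Write $[\mathbf h_{u_1},\dots,\mathbf h_{u_b}]=\mathbf Q\mathbf R$ with $R_{ii}>0$, and let $\mathbf q_i$ be the columns of $\mathbf Q$. Define
$$
\tilde z_{u_i}(\mathbf H)=\operatorname{sign}\langle\mathbf q_i,\bar{\mathbf y}\rangle,\qquad F(\mathbf H)=\sum_u\tilde z_u(\mathbf H)\langle\mathbf h_u,\bar{\mathbf y}\rangle .
$$
Rank deficiency, ties and vanishing inner products occur only on a Lebesgue-null set. Our random $\mathbf H$ avoids this set almost surely, since it is one of $2^b$ fixed translates of $\mathbf G$.

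At each step of the round process, every later column $\mathbf h_u$ is among the candidates. By induction, the process therefore selects the columns of $\mathbf H$ in the QRCP order, and $\mathbf P_i\mathbf h_{u_i}=R_{ii}\mathbf q_i$. By Eq. (S2),
$$
z_{u_i}R_{ii}\langle\mathbf q_i,\mathbf v\rangle=z_{u_i}\langle\mathbf g_{u_i},\mathbf P_i\mathbf v\rangle+\|\mathbf P_i\mathbf v\|^2\ge0 .
$$
Hence, almost surely,
$$
\mathbf z=\tilde{\mathbf z}(\mathbf H),\qquad\Gamma=\|\mathbf y\|\{F(\mathbf H)-b\|\mathbf v\|\}.\tag{S7}
$$

**Step 2: change of measure.** Let $\mathcal B$ be the set of matrices $\mathbf H$ satisfying
$$
F(\mathbf H)\le2c_0b,\qquad\|\mathbf R\|\le4\sqrt\ell,\qquad R_{ii}\ge\sqrt\ell/2\ \text{ for }i\le\lceil b/2\rceil .
$$
The last two conditions hold on $\mathcal G$. Indeed, $\|\mathbf H\|\le3\sqrt\ell+\sqrt b$. Also $\operatorname{rk}\mathbf P_i\ge\ell/2$ for $i\le\lceil b/2\rceil$, so that $R_{ii}\ge\sqrt{\ell/2}-L-1$ and Eq. (S1) applies. On $\mathcal G\cap\{\mathbf H\notin\mathcal B\}$, Eq. (S7) thus gives
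$$
\Gamma\ge(2c_0-4\eta)b\|\mathbf y\|\ge c_0b\|\mathbf y\| .
$$
It suffices to show that $\mathbb P(\mathbf H\in\mathcal B)\le4e^{-\eta b}$.

Let $\varphi$ be the Gaussian density on $\mathbb R^{\ell\times b}$. We split according to the value of $\mathbf z$ and translate each piece. By Eq. (S7) the translated pieces are disjoint up to null sets, and so
$$
\begin{aligned}
\mathbb P(\mathbf H\in\mathcal B)&\le\int_{\mathcal B}\varphi\bigl(\mathbf H-\mathbf v\tilde{\mathbf z}(\mathbf H)^\top\bigr)\,d\mathbf H\\
&=\int_{\mathcal B}e^{\|\mathbf v\|F(\mathbf H)-b\|\mathbf v\|^2/2}\varphi(\mathbf H)\,d\mathbf H
\le e^{\eta b}\int_{\mathcal B}\varphi(\mathbf H)\,d\mathbf H.
\end{aligned}\tag{S8}
$$

**Step 3: the Gaussian measure of $\mathcal B$.** Now let $\mathbf H$ be Gaussian. Multiplication on the left by an orthogonal matrix preserves its law, its pivot order and $\mathbf R$. Therefore, given $\mathbf R$, the vector $\mathbf Q^\top\bar{\mathbf y}$ has the law of $(\xi_1,\dots,\xi_b)/\|\boldsymbol\xi\|$, where $\boldsymbol\xi\in\mathbb R^\ell$ is Gaussian. The conditional law of $F(\mathbf H)$ is then that of
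$$
\frac1{\|\boldsymbol\xi\|}\Bigl\{\sum_{i\le b}R_{ii}|\xi_i|+\sum_{i\le b}\operatorname{sign}(\xi_i)V_i\Bigr\},\qquad V_i=\sum_{j<i}R_{ji}\xi_j .
$$

Fix $\mathbf R$ satisfying the last two conditions in the definition of $\mathcal B$. Its strictly upper triangular part has norm at most $8\sqrt\ell$. Outside an event of probability at most $3e^{-b/50}$, Lemma S1 gives
$$
\|\boldsymbol\xi\|\le2\sqrt\ell,\qquad\sum_{i\le b}\xi_i^2\le4b,\qquad\sum_{i\le\lceil b/2\rceil}|\xi_i|\ge b/4 .
$$
These bounds imply $\sum_iR_{ii}|\xi_i|\ge b\sqrt\ell/8$ and $\sum_iV_i^2\le256\ell b$.

Each $V_i$ depends only on $\xi_1,\dots,\xi_{i-1}$. Successive conditioning therefore gives
$$
\mathbb E\exp\Bigl\{-\lambda\sum_i\operatorname{sign}(\xi_i)V_i-\frac{\lambda^2}2\sum_iV_i^2\Bigr\}\le1 .
$$
Applying Markov's inequality and optimizing over $\lambda$, we obtain
$$
\mathbb P\Bigl(\sum_i\operatorname{sign}(\xi_i)V_i\le-\frac{b\sqrt\ell}{16},\ \ \sum_iV_i^2\le256\ell b\Bigr)\le e^{-b/2^{17}}=e^{-2\eta b}.
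$$
Outside these events, $F(\mathbf H)\ge b/32>2c_0b$. Hence $\int_{\mathcal B}\varphi\le4e^{-2\eta b}$, and Eq. (S8) gives $\mathbb P(\mathbf H\in\mathcal B)\le4e^{-\eta b}$. This proves Eq. (S4) and completes the proof of Lemma S4. ∎

#### S2.2.5 Putting the rounds together

Consider the *restricted run* of Algorithm 1 which, at steps $(r-1)W+1,\dots,rW$, maximizes the sketched score only over the columns of the unused pairs of round $r$.

The vectors $\mathbf\Omega\mathbf x_0$ and $\mathbf g_u=\mathbf\Omega\mathbf f_u$, $u\in[N]$, are independent and Gaussian. By Lemma S3, round $r$ of the restricted run is, conditionally on the earlier rounds, the round process with $M=M_r$. Here $\mathbf y$ is the value of $\mathbf\Omega\mathbf x$ at the start of the round. The number $\mu_i$ is the value of $\|\mathbf x\|^{-2}$ at the start of the current block, which is deterministic.

We have $\|\mathbf\Omega\mathbf x_0\|\le M_1$ with probability at least $1-e^{-\ell/2}$. Since $M_{r+1}=(1-\gamma)M_r$, Lemma S4 applies to the rounds in succession. In addition, the projections in round $r$ are independent of the vectors $\mathbf g_u$ from later rounds, so Lemma S1 extends the bound in part 2 of Lemma S4 to those vectors. All these conclusions hold outside an event of probability at most
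$$
e^{-\ell/2}+Kn^{-3}+2N^2n^{-5}\le n^{-2}.
$$

We now check that, when they hold, the restricted run coincides with Algorithm 1. Consider step $i$ of round $r$, and let $\nu=\operatorname{rk}\mathbf P_i\ge p+1$. The sketched scores satisfy the following bounds.

- A column of an unused pair of round $r$ has score at least $s_r(\sqrt\nu-L-1)$.
- A column of a later round has score at most $(1-\gamma)s_r(\sqrt\nu+L+1)$.
- A previously selected column has score zero. Its partner differs from it by a multiple of $\mathbf x_0$ with coefficient at most $2\tau_1$ in modulus, and so has score at most $2\tau_1\|\mathbf y_i\|\le16\eta s_r\le s_r\sqrt p/2$.
- The target has score at most $\kappa\|\mathbf y_i\|\le s_r\sqrt p/2$.

By Eq. (S1) the first bound strictly exceeds the others. The two runs therefore agree for $N$ steps.

For large $C_0$ we have $K-1\ge n/(4W)$. Hence $s_K\le e^{-cn/\ell}$ with $c=c_0\eta/16$. At the first step of round $K$, Lemma S3 shows that the pivot has exact score at most $\sqrt2s_K$, while the target has exact score $\kappa/\|\mathbf x\|\ge\kappa\sqrt{2/3}$. Thus
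$$
\rho_N\ge\frac\kappa{\sqrt3\,s_K}\ge\Phi .
$$

Next, we have
$$
\mathbf A\mathbf A^\top=2\sum_us_{r(u)}^2\mathbf f_u\mathbf f_u^\top+\Bigl(\kappa^2+2\sum_us_{r(u)}^2\tau_{r(u)}^2\Bigr)\mathbf x_0\mathbf x_0^\top.\tag{S9}
$$
So $\mathbf A$ has rank $N+1$ and $\sigma_{N+1}(\mathbf A)\le\sqrt2s_K$. The target column gives $\|\mathbf A^{(N)}\|\ge\kappa\sqrt{2/3}$, which proves the second bound in Eq. (2.2).

After step $N$ every residual column is a multiple of $\mathbf x$. Therefore
$$
E_N=\frac{\|\mathbf\Omega\mathbf x\|}{\sqrt\ell\,\|\mathbf x\|}\le\frac{M_{K+1}}{\sqrt\ell}\le2e^{-cn/\ell}.
$$

Finally, suppose $\Phi\ge1$. Then $\kappa\ge\sqrt3s_K$, and Eq. (S9) gives $\sigma_{N+1}(\mathbf A)=\sqrt2s_K$. Classical QRCP selects $N+1$ pivots with nonincreasing residual norms. One of them belongs to pair $N$, since all other columns are orthogonal to $\mathbf f_N$, and that column has norm at most $\sqrt2s_K$. Hence every column of the QRCP residual after $N$ steps has norm at most $\sigma_{N+1}(\mathbf A)$. The spectral norm of this residual is thus at most $\sqrt n\,\sigma_{N+1}(\mathbf A)$. ∎

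### S2.3 Proof of Theorem 2

Lemma S1 and the inequality $1+\sqrt{2x}\le e^{1/2+x}$ give
$$
\mathbb P\bigl(|\log(\chi_\nu/\sqrt\nu)|>\tfrac12+3n/\nu\bigr)\le2e^{-3n}.
$$
The score $d_{tj}$, the function $\mathbf\Omega\mapsto\hat d_{tj}$ and the number $\nu_t$ are determined by $j$, the sets of pivot columns selected before and within the current block, and the set of pivot rows selected before the current block. There are at most $n3^n2^n\le12^n$ such configurations. By Lemma S2, with probability at least $1-2\cdot12^ne^{-3n}\ge1-2e^{-n/2}$, all admissible configurations satisfy
$$
e^{-1/2-3n/\nu_t}\,d_{tj}\le\hat d_{tj}/\sqrt{\nu_t}\le e^{1/2+3n/\nu_t}\,d_{tj}.
$$
The bound for $\rho_k$ follows from $\hat d_{tj_t}\ge\hat d_{tj}$ and $\nu_t\ge p+1$. At the start of a block we have $\nu_t=\ell$ and the scores are column norms. Summing their squares over $j$ gives the bound for $E_t$. ∎

### S2.4 Proof of Theorem 3

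#### S2.4.1 Bounding the distorted mass

Let $\lambda=\log\Lambda$, $\nu\ge p$ and $X=(\chi_\nu/\sqrt\nu)^\beta$. If $X\notin[\Lambda^{-1},\Lambda]$, then, since $\lambda\le\beta$,
$$
|\chi_\nu-\sqrt\nu|>\frac{\lambda\sqrt\nu}{2\beta}\ge1+\frac{\lambda\sqrt\nu}{4\beta},
$$
where the last step uses Eq. (2.3). By Lemma S1 this event has probability at most $2\exp\{-\nu\lambda^2/(32\beta^2)\}$. The same lemma and Eq. (2.3) give
$$
\mathbb EX^2\le\mathbb E\exp\{2\beta(\chi_\nu-\sqrt\nu)/\sqrt\nu\}\le e^{2\beta^2/\nu}\le\Lambda^2 .
$$
By the Cauchy–Schwarz inequality,
$$
\mathbb E\bigl[(1+X/\Lambda)\mathbb 1\{X\notin[\Lambda^{-1},\Lambda]\}\bigr]\le2\sqrt2\exp\Bigl(-\frac{\nu\lambda^2}{64\beta^2}\Bigr)\le\frac\delta{4k}.\tag{S10}
$$

For the columns with $d_{tj}>0$, define
$$
X_{tj}=\Bigl(\frac{\hat d_{tj}}{\sqrt{\nu_t}\,d_{tj}}\Bigr)^\beta,\qquad
B_t=\sum_j\pi_{tj}(1+X_{tj}/\Lambda)\mathbb 1\{X_{tj}\notin[\Lambda^{-1},\Lambda]\}.
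$$
Let $\mathbb P$ be the law of $(\mathbf\Omega,j_1,\dots,j_k)$ under Algorithm 2. Let $\mathbb P_*$ be the law in which the pivots follow the ideal rule independently of $\mathbf\Omega$. Under $\mathbb P_*$ the sketch remains Gaussian after conditioning on the pivots. Lemma S2 and Eq. (S10) therefore give
$$
\mathbb E_*B_t\le\delta/(4k).\tag{S11}
$$

#### S2.4.2 Bounding the total variation distance

Given $\mathbf\Omega$ and the earlier pivots, Algorithm 2 proposes $j$ with probability proportional to $\pi_{tj}X_{tj}$ and accepts it with probability $\min\{1,1/(\Lambda X_{tj})\}$. It thus selects $j$ with probability
$$
\frac{\pi_{tj}\min\{1,\Lambda X_{tj}\}}{\sum_{j'}\pi_{tj'}\min\{1,\Lambda X_{tj'}\}}\ge\pi_{tj}\mathbb 1\{X_{tj}\ge\Lambda^{-1}\}.
$$
Multiplying over $t$ shows that $\mathbb P$ dominates the restriction of $\mathbb P_*$ to the event
$$
\mathcal E=\{X_{tj_t}\ge\Lambda^{-1}\text{ for all }t\le k\}.
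$$
Hence the total variation distance is at most $\mathbb P_*(\mathcal E^c)\le\sum_t\mathbb E_*B_t\le\delta/4$.

#### S2.4.3 Bounding the number of proposals

By Eq. (S11) and Markov's inequality, $\mathbb P_*(\max_tB_t>1/2)\le\delta/2$. Consequently $\mathbb P(\max_tB_t>1/2)\le3\delta/4$. When $B_t\le1/2$, a proposal at step $t$ is accepted with probability
$$
\frac{\sum_j\pi_{tj}\min\{X_{tj},\Lambda^{-1}\}}{\sum_j\pi_{tj}X_{tj}}\ge\frac{(1-B_t)/\Lambda}{\Lambda(1+B_t)}\ge\frac1{3\Lambda^2}.
$$

In rejection sampling the number of trials is independent of the accepted value. Given $(\mathbf\Omega,j_1,\dots,j_k)$, the numbers of proposals at the $k$ steps are therefore independent geometric variables with these success probabilities.

Let $T=\lceil3\Lambda^2\{2k+8\log(4/\delta)\}\rceil$. On $\{\max_tB_t\le1/2\}$, the conditional probability of more than $T$ proposals is at most the probability that a $\mathrm{Binomial}(T,1/(3\Lambda^2))$ variable is less than $k$. This variable has mean at least $2k+8\log(4/\delta)$, so the probability is at most $\delta/4$ by the Chernoff bound. ∎

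### S2.5 Proof of Corollary 1

We have $\log\Lambda=\alpha D\le\beta$ and $\log(16k\Lambda/\delta)\le2D$, so Theorem 3 applies.

Under the ideal rule, any column with $d_{tj}<e^{-\varepsilon}\max_{j'}d_{tj'}$ has $\pi_{tj}\le e^{-\varepsilon\beta}=e^{-D}$. Hence
$$
\mathbb P_*(\rho_k>e^\varepsilon)\le nke^{-D}=\delta/16 .
$$

Under $\mathbb P_*$ the residuals are independent of $\mathbf\Omega$. By Lemma S1, outside an event of probability at most $2n(k+1)e^{-D}\le\delta/4$, every nonzero residual column $\mathbf a$ satisfies
$$
\Bigl|\frac{\|\mathbf\Omega\mathbf a\|}{\sqrt\ell\,\|\mathbf a\|}-1\Bigr|\le\frac{1+\sqrt{2D}}{\sqrt\ell}\le\frac\varepsilon4 .
$$
This implies $|E_t-1|\le\varepsilon/4$. Passing from $\mathbb P_*$ to $\mathbb P$ adds $\delta/4$ to the failure probability, and the bound on the number of proposals adds $\delta$. The total is less than $2\delta$. ∎

## S3 Proofs for Section 3

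### S3.1 Proof of Corollary 2

Run the algorithm until the residual vanishes, which almost surely is when all sketched scores vanish. Use the parameters of Corollary 1 with $\delta=1/n$, $\alpha=1/24$ and $D=\log(16n^3)$. The proof of that corollary remains valid when $k$ is replaced by the upper bound $n$. With probability at least $1-2/n$, the stated inequality for $\mathbf R$ holds and there are $O(n^{5/4})$ proposals.

An exact score is computed by applying fewer than $b$ Householder reflectors of the current block to a copy of one column. This costs $O(nb)$ flops, so all verifications together cost $O(n^{11/4})$.

Forming the sketch and maintaining the sketched scores cost $O(\ell n^2)$ flops. At the end of a block, let $\mathbf Y_1$ and $\mathbf Y_2$ be the sketches of the selected and remaining columns, and let $[\mathbf R_{11},\mathbf R_{12}]$ be the new rows of $\mathbf R$. The updated sketch is $\mathbf Y_2-\mathbf Y_1\mathbf R_{11}^{-1}\mathbf R_{12}$ (Duersch and Gu, 2017). These updates also cost $O(\ell n^2)$ flops in total.

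The remaining work is blocked Householder QR, which costs at most $\frac43n^3+O(bn^2)$ flops. ∎

### S3.2 Proof of Corollary 3

Apply Corollary 1 with $b=1$ and $\alpha=1/D$. This gives the first two claims and bounds the number of proposals by $O(k+\log(1/\delta))=O(k+\ell)$.

We store $\mathbf A-\mathbf A^{(t)}$ as a sum of $t$ rank-one matrices. A residual column then costs $O(mk)$ flops and a residual row costs $O(nk)$ flops. Each proposal requires one column and each pivot requires one row.

For a pivot in position $(i,j)$, the sketch is updated by subtracting the outer product of its $j$th column with the $i$th residual row, divided by the pivot entry. This update and the new sketched scores cost $O(\ell n)$ flops. Summing over the $k$ steps gives the third claim. ∎
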